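\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bS}{\boldsymbol{S}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title{Birational pentagon maps and the geometry of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

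\begin{abstract}
We describe all birational solutions of the functional pentagon equation on an irreducible complex variety of any dimension. With no non-degeneracy assumption, each of them is a change of frames in a configuration of four points moved by an algebraic group. We use this to solve the gauge problem for the Veblen map of Doliwa and Sergeev: exactly ten gauge functions make it a pentagon map, three of them are Poisson, and eight extend to an arbitrary division ring. We show also that every symplectic pentagon map carries a Manin triple, and we list all Poisson pentagon maps with one degree of freedom. Finally, for the maps which come from doubly transitive actions we find all invariant ultra-local Poisson structures, in any dimension, and we give for each of them a formal quantization which satisfies the quantum pentagon equation.
\end{abstract}
\maketitle

\section{Introduction}
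Let $X$ be an irreducible complex algebraic variety. A birational map $S\colon X\times X\dashrightarrow X\times X$ is a \emph{pentagon map} when
\begin{equation}\label{eq:pent}
S_{12}\circ S_{13}\circ S_{23}=S_{23}\circ S_{12}\qquad\text{on}\quad X\times X\times X,
\end{equation}
the subscripts naming the two factors on which $S$ acts. Two such maps are \emph{equivalent} if they are conjugate by $\varphi\times\varphi$ with $\varphi$ birational. Passing to operators on functions reverses the order and leads to the quantum pentagon equation
\begin{equation}\label{eq:qpent}
\bS_{23}\bS_{13}\bS_{12}=\bS_{12}\bS_{23},
\end{equation}
on which the operator theory of quantum groups is built \cite{BS93}.

Doliwa and Sergeev \cite{DS} derived two solutions of \eqref{eq:pent} from projective geometry over a division ring, the normalization map and the Veblen map; see also \cite{DK}. The Veblen map contains a free gauge function. They proved that five Veblen maps obey the pentagon relation if their gauge functions solve a certain system of functional equations. They found one solution of that system in non-commuting variables, and a family $S(\alpha,\beta)$ of Poisson maps, which they quantized. If the five maps are to coincide, as in \eqref{eq:pent}, this leaves two gauge functions, those of $S(0,1)$ and $S(1,1)$. They asked what part of all solutions of the pentagon equation is of geometric origin.

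Several results bear on that question. Kashaev and Sergeev \cite{KS} and Kashaev and Reshetikhin \cite{KR} constructed birational solutions from groups, and \cite{KR} contains a partial converse, in which two group structures on $X$ are assumed. Baaj and Skandalis \cite{BS98} (see also \cite{BSV}) showed that measurable solutions come from matched pairs of locally compact groups, under a regularity hypothesis. Bijective solutions on finite sets were described by matched pairs in \cite{COVV}. Among birational maps, Evripidou, Kassotakis and Tongas \cite{EKT} classified the solutions with $X=\PP^1$ which are \emph{quadrirational}, that is, which have also a birational partial inverse. In higher dimension there are families of examples \cite{KR,Kas} but, to our knowledge, no classification, even for surfaces, where the maps of \cite{DS} live.

We answer the question for all birational maps. In Section~\ref{sec:frames} we put the geometric idea of the normalization map in a general form, where two points determine a frame and a third point is read in that frame. In Section~\ref{sec:rec} we prove our main result, Theorem~\ref{th:main}: every birational pentagon map is of this form. No regularity is assumed, and quadrirationality turns out to be a consequence of \eqref{eq:pent}. In Section~\ref{sec:Veb} we characterize the Veblen maps among all pentagon maps, and we obtain the complete list of ten gauge functions. Section~\ref{sec:Poi} treats Poisson structures and quantization. There the Poisson Veblen map appears as one of three types of non-trivial solutions with one degree of freedom, and as the first member of an infinite series of quantizable maps. We close with open problems.

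\section{Frames and their pentagon property}\label{sec:frames}
The construction below contains both the maps of matched pairs \cite{BS93,BS98} and the maps of symmetrically factorizable groups \cite{KR}. We claim no novelty for it, and we give it in the form needed for the converse.

\subsection{Geometry of the frame map}
\begin{Def}
A \emph{frame datum} consists of a connected algebraic group $\Gamma$, closed connected subgroups $A,B$ with $A\cap B=\{1\}$ and $AB$ dense in $\Gamma$, an irreducible $\Gamma$-variety $X$, and equivariant morphisms
\[
q\colon X\to\Gamma/A,\qquad p\colon X\to\Gamma/B .
\]
\end{Def}
Denote by $q_0$ and $p_0$ the base points of $\Gamma/A$ and $\Gamma/B$. The orbit of $(q_0,p_0)$ is open and free, so $\Gamma$ acts faithfully on $X$. Two general points $x,y\in X$ determine a unique element $g(x,y)\in\Gamma$, their \emph{frame}, which sends $(q_0,p_0)$ to $(q(x),p(y))$. A single general point determines $a(x)\in A$ and $b(x)\in B$ by
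\[
a(x)p_0=p(x),\qquad b(x)q_0=q(x).
\]
The \emph{frame map} $S(x_1,x_2)=(x_1',x_2')$ is given by
\begin{equation}\label{eq:S}
x_2'=b(x_1)\,x_2,\qquad x_1'=a(x_2')^{-1}x_1 .
\end{equation}
It is birational, being composed of two triangular birational maps.

Take general points $z_0,z_1,\dots$ of $X$ and put $g_{ij}=g(z_i,z_j)$. To a triangle $i<j<k$ attach the position $x_{ijk}=g_{ik}^{-1}z_j$ of its middle point in the frame of the outer two. Then $a(x_{ijk})=g_{ik}^{-1}g_{ij}$ and $b(x_{ijk})=g_{ik}^{-1}g_{jk}$, whence
\begin{equation}\label{eq:flip}
S(x_{ijl},x_{jkl})=(x_{ijk},x_{ikl}),\qquad i<j<k<l.
\end{equation}
Both sides of \eqref{eq:pent} therefore send $(x_{014},x_{124},x_{234})$ to $(x_{012},x_{023},x_{034})$. The first triple is a general point of $X^3$, since for fixed $z_0,z_4$ it depends birationally on $z_1,z_2,z_3$. The same formulas for $a$ and $b$ give the identities below.
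\begin{Prop}\label{prop:frame}
The frame map is a pentagon map, and
\begin{equation}\label{eq:ab}
\begin{gathered}
a(x_1)=a(x_2')a(x_1'),\qquad b(x_2')=b(x_1)b(x_2),\\
a(x_2')b(x_1')=b(x_1)a(x_2).
\end{gathered}
\end{equation}
\end{Prop}

\subsection{Doubly transitive maps}
The open set $p^{-1}(Ap_0)$ is isomorphic to $A\times p^{-1}(p_0)$. Hence $\dim A\le\dim X$, with equality exactly when $p$ is an isomorphism, and similarly for $B$ and $q$. We call the datum and its map \emph{doubly transitive} if $\dim A=\dim B=\dim X$. Such a datum is the same as a transitive action with an open free orbit in $X\times X$, and $(q_0,p_0)$ is any point of that orbit.

\begin{Ex}\label{ex:aff}
The affine group $\Aff$ of the line, with $q_0=0$ and $p_0=1$, gives
$x_2'=x_1+x_2-x_1x_2$, $x_1'=x_1/x_2'$.
\end{Ex}
\begin{Ex}\label{ex:norm}
Let $GL_{2N}$ act on $2N\times N$ matrices of rank $N$. Then $x_{ijk}$ is the pair of $N\times N$ matrices $(\xi,\eta)$ defined by $z_j=z_i\xi+z_k\eta$. In the variables $y=\eta^{-1}$, $x=\xi\eta^{-1}$ the frame map is the normalization map of \cite{DS} with matrix entries.
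\end{Ex}

\section{Reconstruction of the geometry from a pentagon map}\label{sec:rec}
This Section is devoted to the converse of Proposition~\ref{prop:frame}.
\begin{Th}\label{th:main}
Every birational pentagon map is equivalent to a frame map. The frame datum is unique up to isomorphism and birational change of $X$.
\end{Th}
We work with points over an algebraically closed field $\Omega\supset\CC$ of infinite transcendence degree, and \emph{generic} means generic over $\CC$. We write $\td(U/V)$ for the transcendence degree of $\CC(U,V)$ over $\CC(V)$. Recall that a subvariety or a rational map over $\Omega$ has a smallest field of definition containing $\CC$, and that an automorphism of $\Omega$ over $\CC$ preserves the object if and only if it fixes this field pointwise. Throughout the Section $S$ is a birational pentagon map and $d=\dim X$.

\subsection{Generic polygons}
Write $S^{-1}(x,y)=(xy,\,x*y)$. As in \cite{KS}, equation \eqref{eq:pent} becomes
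\begin{equation}\label{eq:three}
\begin{gathered}
(xy)z=x(yz),\qquad (x*y)\big((xy)*z\big)=x*(yz),\\
(x*y)*\big((xy)*z\big)=y*z.
\end{gathered}
\end{equation}
Take independent generic points $y_1,y_2,\dots$ of $X$, and for $0<i<j<k$ put
\[
x_{0ij}=y_iy_{i+1}\cdots y_{j-1},\qquad x_{ijk}=x_{0ij}*x_{0jk}.
\]
These points satisfy \eqref{eq:flip}. For $i=0$ this is the definition, and for $i>0$ it is \eqref{eq:three} at the generic triple $(x_{0ij},x_{0jk},x_{0kl})$.

Regard a finite set $I$ of indices as the vertex set of a convex polygon, and let $K_I$ be the field generated by the points $x_{ijk}$ with $i,j,k\in I$.
\begin{Lem}\label{lem:poly}
The triangles of any triangulation of $I$ carry independent generic points, which generate $K_I$. Thus $K_I$ has transcendence degree $(|I|-2)d$, and an increasing bijection $I\to I'$ induces an isomorphism $K_I\to K_{I'}$ which respects all the points $x_{ijk}$.
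\end{Lem}
\begin{proof}
The triangulation of $\{0,\dots,m\}$ by the diagonals from $0$ carries the points $y_1,\dots,y_{m-1}$. Any two triangulations of a polygon are joined by flips, and by \eqref{eq:flip} a flip acts as $S^{\pm1}$. It therefore preserves both the independence and the field generated. Finally, a triangulation of $I$ extends to one of some $\{0,\dots,m\}$, and every triangle of $I$ lies in a triangulation of $I$.
\end{proof}

\subsection{Every pentagon map is quadrirational}
The fields $K_I$ grow linearly with the number of vertices. We show that a quantity attached to edges would force quadratic growth. The counting is modelled on the fact that indiscernible sequences in an algebraically closed field are symmetric \cite{Morley}, but we do not need that result.
\begin{Lem}\label{lem:edge}
If $f\in\CC(X)$ satisfies $f(xy)=f(y)$, then $f$ is constant.
\end{Lem}
\begin{proof}
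Suppose $f$ is not constant. Since $x_{ijl}=x_{ijk}x_{ikl}$, the value $f(x_{ijl})$ does not depend on the middle vertex $j$. For large $N$ consider the array
\[
c_{ij}=f(x_{i,N,2N-j}),\qquad 1\le i,j<N.
\]
By Lemma~\ref{lem:poly} the transcendence degree of a given set of entries does not depend on $N$, and is unchanged by an increasing relabelling of the rows. The transcendence degree $\delta(m,n)$ of the block $i\le m$, $j\le n$ satisfies
\begin{equation}\label{eq:linear}
\delta(m,n)\le(m+n-1)d.
\end{equation}

The corner $c_{mn}$ is transcendental over the other entries of this block. Indeed, in those entries the middle vertex can be replaced by $m$ or by $2N-n$, so they lie in $K_J$, where $J=\{1,\dots,m\}\cup\{2N-n,\dots,2N-1\}$. The triangle $(m,N,2N-n)$ completes any triangulation of $J$ to one of $J\cup\{N\}$, so its point is generic over $K_J$.

Fix $n\ge0$ and put $R_i=(c_{i1},\dots,c_{in})$ and $C_l=(c_{1,n+1},\dots,c_{l,n+1})$. Omitting $R_1$ and relabelling shows that $\td(R_{m+1}/R_1,\dots,R_m)$ does not increase with $m$. So it equals a constant $\rho$ for $m\ge l_0$. Fix $l>l_0$. For $m\ge l$ the numbers
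\[
\sigma_m=\td(R_{m+1}/C_l,R_1,\dots,R_m)
\]
do not increase either, as we see by omitting $R_{l+1}$. By additivity of the transcendence degree,
\[
\rho-\sigma_m=\td(C_l/R_1,\dots,R_m)-\td(C_l/R_1,\dots,R_{m+1}).
\]
These differences are non-negative and non-decreasing, and their sum is at most $l$. Hence they all vanish, which means that $C_l$ is algebraically independent of the later rows over $R_1,\dots,R_l$. Together with the corner property this gives
\[
\td(c_{l,n+1}/C_{l-1},R_1,\dots,R_m)=\td(c_{l,n+1}/C_{l-1},R_1,\dots,R_l)=1.
\]
Summing over $l_0<l\le m$ we get $\delta(m,n+1)\ge\delta(m,n)+m-l_0$. By induction $\liminf_{m}\delta(m,n)/m\ge n$, which contradicts \eqref{eq:linear} for $n=d+1$.
\end{proof}

\begin{Prop}\label{prop:quad}
For generic $z$ the map $x\mapsto xz$ is birational. Equivalently, $x_{013}$ and $x_{023}$ are independent generic points and generate $K_{0123}$, that is, $S$ is quadrirational.
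\end{Prop}
\begin{proof}
Let $V_z$ be the closure of the image of $x\mapsto xz$, and let $y$ be generic over $\CC(z)$. Associativity gives $V_{yz}\subset V_z$. Both varieties are irreducible, and they have the same dimension because $yz$ is generic. So they coincide. An automorphism of $\Omega$ sending $z$ to $yz$ thus preserves $V_z$, and it fixes every element $f(z)$ of its smallest field of definition. By Lemma~\ref{lem:edge} this field is $\CC$. Since $V_z$ contains the generic point $yz$, it is the whole of $X$.

The map is therefore dominant, of a finite degree $k$ which is the same for all generic $z$. The identity $x(yz)=(xy)z$ gives $k=k^2$, so $k=1$.
\end{proof}

\subsection{The group of a pentagon map}
We use Weil's theorem \cite{Weil} in the following form. Let $P$ and $X$ be irreducible varieties with rational maps $P\times P\dashrightarrow P$ and $P\times X\dashrightarrow X$ which obey both associative laws at generic points. Suppose that
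\[
\CC(g,h)=\CC(g,gh)=\CC(gh,h),\qquad \CC(g,x)=\CC(g,gx)
\]
for independent generic $g,h\in P$ and $x\in X$. Then, after birational changes of $P$ and $X$, the variety $P$ is a connected algebraic group acting regularly on $X$. Applying this to a family of transformations through their fields of definition is a standard step, which goes back to Weil and Hrushovski; see \cite{OG}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:quad} each generic point $x$ defines birational transformations $a(x)$ and $b(x)$ of $X$ such that
\begin{equation}\label{eq:partial}
x_{ijl}=a(x_{ikl})\,x_{ijk},\qquad x_{ikl}=b(x_{ijl})\,x_{jkl}.
\end{equation}
In this notation $S$ has the form \eqref{eq:S}. We have to build the datum.

\emph{The group $\Gamma$.} By Lemma~\ref{lem:poly} we may spread the indices and insert a new vertex wherever we wish. Insert $e$ between $j$ and $k$. The point $x_{jek}$ is generic over $K_{ijkl}$, and \eqref{eq:partial} leads from it to $x_{iel}$ in two ways. Hence $x_{iel}=g_{ijkl}\,x_{jek}$, where
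\begin{equation}\label{eq:g}
g_{ijkl}=a(x_{ikl})\,b(x_{ijk})=b(x_{ijl})\,a(x_{jkl}).
\end{equation}
Inserting $e$ between $2$ and $3$ we find
\begin{equation}\label{eq:chunk}
g_{0145}\,g_{1234}=g_{0235}.
\end{equation}
Let $P$ be a variety whose function field is the smallest field of definition of $g_{0123}$. Its generic points correspond bijectively to the conjugates of $g_{0123}$ under automorphisms of $\Omega$, and all $g_{ijkl}$ are among these. The two factors in \eqref{eq:chunk} are independent, since they belong to the two halves of a hexagon. Each of the three transformations in \eqref{eq:chunk} is defined over the field generated by the other two. Weil's theorem now gives a connected algebraic group $\Gamma$ acting on a model of $X$, with generic element $g_{0123}$. The action is faithful, because distinct generic points of $\Gamma$ give distinct transformations.

\emph{The subgroups.} In the same way we get
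\[
a(x_{034})=g_{0124}\,g_{0123}^{-1},\qquad b(x_{014})=g_{0234}\,g_{1234}^{-1}.
\]
So $a(x)$ and $b(x)$ are points of $\Gamma$. By faithfulness they are fixed by every automorphism of $\Omega$ which fixes $x$, and thus $a$ and $b$ are rational maps from $X$ to $\Gamma$. Evaluation on $x_{0e1}$ and on $x_{2e3}$ gives
\[
a(x_{013})=a(x_{023})a(x_{012}),\qquad b(x_{023})=b(x_{013})b(x_{123}).
\]
The closures $A$ and $B$ of the images of $a$ and $b$ are therefore irreducible and closed under multiplication, so they are connected subgroups. The same two formulas show that
\begin{equation}\label{eq:equiv}
a(\alpha x)=\alpha\,a(x),\qquad b(\beta x)=\beta\,b(x),\qquad \alpha\in A,\ \beta\in B.
\end{equation}
By \eqref{eq:g} the set $AB$ is dense in $\Gamma$.

\emph{Their intersection.} In terms of the independent points $x=x_{013}$ and $y=x_{023}$ equation \eqref{eq:g} reads
\[
a\big(b(x)^{-1}y\big)=\ell_x\big(a(y)\big),\qquad\text{where}\quad \ell_x(\alpha)=b(x)^{-1}\alpha\; b(\alpha^{-1}x).
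\]
Thus $\ell_x$ is a dominant rational self-map of $A$. The element $b(x)^{-1}$ is generic in $B$, so it equals $b(\tilde x)$ for some generic $\tilde x$. Then $\ell_{\tilde x}\circ\ell_x\circ a=a$, and $\ell_x$ is birational. For $h\in A\cap B$ formula \eqref{eq:equiv} gives $\ell_x(\alpha h)=\ell_x(\alpha)$, hence $h=1$.

\emph{The projections.} Put $p(x)=a(x)B$ and $q(x)=b(x)A$. By \eqref{eq:equiv} the map $p$ commutes with $A$. It commutes with $B$ as well, since by \eqref{eq:g}
\[
p\big(b(x_{013})x_{123}\big)=a(x_{023})B=b(x_{013})\,a(x_{123})B=b(x_{013})\,p(x_{123}).
\]
The argument for $q$ is symmetric. Both maps are thus $\Gamma$-equivariant, and they are regular on an invariant open subset of $X$. This is the required datum.

Finally, in any frame datum the action is faithful, and the transformations $a(x)$, $b(x)$ can be read off from $S$ by \eqref{eq:S}. They generate $A$ and $B$ and determine $p$ and $q$, which proves uniqueness.
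\end{proof}

\begin{Cor}
A birational pentagon map on a curve is equivalent to the identity, to one of the maps $(x_2^{-1}x_1,x_2)$, $(x_1,x_1x_2)$ on a connected one-dimensional group, or to the map of Example~\ref{ex:aff}.
\end{Cor}
\begin{proof}
These are the cases $(\dim A,\dim B)=(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. In the last one a two-dimensional group acts faithfully and transitively on a curve, so it is $\Aff$.
\end{proof}
For $X=\PP^1$ this is the list of \cite{EKT}, now without the quadrirationality assumption.

\section{Gauge functions of the Veblen map}\label{sec:Veb}
We now find all gauge functions for which the Veblen map solves \eqref{eq:pent}. The variables commute until Section~\ref{sec:nc}, but we keep the order of factors for later use.

\subsection{Gauge functions and characters}
The Veblen map of \cite{DS} with gauge function $G$ is
\[
w_1'=Gu_1,\quad u_1'=w_2^{-1}u_1,\quad w_2'=w_1u_1^{-1}G^{-1},\quad u_2'=u_2w_2^{-1}G^{-1}.
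\]
We replace $u$ by $v=wu^{-1}$, and $G$ by $W=v_1G^{-1}$. The map becomes
\begin{equation}\label{eq:Veb}
w_1'=W^{-1}w_1,\qquad v_1'=W^{-1}v_1w_2,\qquad w_2'=W,\qquad v_2'=v_1v_2,
\end{equation}
where $W$ is a rational function of $w_1,v_1,w_2,v_2$. Hence a map is a Veblen map, in some gauge, exactly when
\begin{equation}\label{eq:Vrel}
w_1=w_2'w_1',\qquad v_2'=v_1v_2,\qquad w_2'v_1'=v_1w_2 .
\end{equation}
These relations have the same shape as \eqref{eq:ab}.
\begin{Lem}\label{lem:char}
Non-zero functions $w,v\in\CC(X)$ satisfy \eqref{eq:Vrel} under a frame map if and only if $w=\chi\circ a$ and $v=\chi\circ b$ for a character $\chi\colon\Gamma\to\CC^\times$.
\end{Lem}
\begin{proof}
Sufficiency follows from \eqref{eq:ab}. Conversely, the first relation says that $w(a(y)x)=w(y)w(x)$. So $w$ is a semi-invariant of $A$, and its weight $\chi_A$ satisfies $w=\chi_A\circ a$. Likewise $v=\chi_B\circ b$. Define a rational function on $\Gamma$ by $\chi(\alpha\beta)=\chi_A(\alpha)\chi_B(\beta)$. The third relation gives $\chi(\beta\alpha)=\chi_B(\beta)\chi_A(\alpha)$. Thus $\chi$ is semi-invariant under left translations by $A$ and by $B$, hence by $\Gamma$. As $\chi(1)=1$, it is a character.
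\end{proof}
The pentagon gauges therefore correspond to frame data on surfaces with a character for which $(w,v)$ are birational coordinates. Replacing $\chi$ by $\chi^{-1}$ replaces $W$ by the \emph{reciprocal gauge}
\[
W^\vee(w_1,v_1,w_2,v_2)=W(w_1^{-1},v_1^{-1},w_2^{-1},v_2^{-1})^{-1}.
\]

\subsection{The ten gauges}
Consider the six data below. In each of them $X$ is the open orbit in the $(\xi,\eta)$-plane, $\lambda$ and $\mu$ are non-zero, and $\chi=\lambda$, except in row~4, where $\chi=\det$.
\[
\begin{array}{c|l|l|l|l|l}
 & \text{image of }(\xi,\eta) & q;\ q_0 & p;\ p_0 & w & v\\ \hline
0&(\lambda\xi\mu,\ \eta\mu)&\xi;\ 1&\eta;\ 1&\eta^{-1}&\xi\\
1&(\lambda\xi+s,\ \lambda\eta+s)&\xi;\ 0&\eta;\ 1&\eta&1-\xi\\
2&(\lambda\xi\mu+s,\ \eta\mu)&\xi;\ 0&\mathrm{id};\ (1,1)&\xi\eta^{-1}&1-\xi\\
3&(\lambda\xi\mu+s,\ \eta\mu)&\mathrm{id};\ (0,1)&\xi;\ 1&\xi&(1-\xi)\eta^{-1}\\
4&\text{linear action of }GL_2&\mathrm{id};\ (1,0)&\mathrm{id};\ (0,1)&\eta&\xi\\
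5&(\lambda\xi\mu+s,\ \eta\mu+s')&\mathrm{id};\ (0,0)&\mathrm{id};\ (1,1)&\xi\eta^{-1}&(1-\xi)(1-\eta)^{-1}
\end{array}
\]
Evaluating $W=w\big(b(x_1)x_2\big)$ row by row we obtain
\begin{equation}\label{eq:list}
\begin{aligned}
W_0&=w_2,\\
W_1&=1-v_1+v_1w_2,\\
W_2&=(1-v_1v_2)(1-v_2)^{-1}w_2,\\
W_3&=w_1+v_1w_2v_1^{-1}(1-w_1),\\
W_4&=w_2+w_1v_2,\\
W_5&=\big(w_1\eta_1+v_1w_2\eta_2(1-\eta_1)\big)\big(\eta_1+\eta_2(1-\eta_1)\big)^{-1},
\end{aligned}
\end{equation}
where $\eta_i=(w_i-v_i)^{-1}(1-v_i)$. Clearly $W_0^\vee=W_0$, and exchanging $\xi$ with $\eta$ shows that $W_5^\vee=W_5$.

\begin{Th}\label{th:ten}
The Veblen map \eqref{eq:Veb} over $\CC$ is a birational pentagon map if and only if $W$ is one of the ten functions
\[
W_0,\quad W_1,\ W_1^\vee,\quad W_2,\ W_2^\vee,\quad W_3,\ W_3^\vee,\quad W_4,\ W_4^\vee,\quad W_5 .
\]
\end{Th}
The maps $S(0,1)$ and $S(1,1)$ of \cite{DS} have the gauges $W_0$ and $W_4^\vee$. For the proof we need the doubly transitive data on surfaces.

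\begin{Lem}\label{lem:surf}
A doubly transitive datum with $\dim X=2$ is one of the following:
\begin{enumerate}
\item[(i)] $GL_2$ acting on $\CC^2\setminus\{0\}$;
\item[(ii)] $\Aff\times\Aff$ acting on $\CC\times\CC$;
\item[(iii)] the group of maps $(\xi,\eta)\mapsto(\lambda\xi+s,\ \lambda^m\eta+c\xi+c')$, for a fixed $m\in\ZZ$.
\end{enumerate}
\end{Lem}
\begin{proof}
Stabilizers of points in a faithful action are affine, and a connected algebraic group has a largest connected affine subgroup \cite{Brion}. As $AB$ is dense, $\Gamma$ is affine, of dimension four. Since $A$ and $B$ are conjugate, $B$ maps onto every commutative quotient of $\Gamma$. By faithfulness $B$ contains no non-trivial normal subgroup of $\Gamma$. Let $\fb\subset\fg$ be the Lie algebras of $B\subset\Gamma$.

Suppose $\Gamma$ is not solvable, so that $\fg=\mathfrak{sl}_2\oplus\CC$. Then $\fb$ projects isomorphically onto a Borel subalgebra of $\mathfrak{sl}_2$ but is not contained in $\mathfrak{sl}_2$. Hence $SL_2$ is transitive on $X$, and its stabilizer has the Lie algebra $[\fb,\fb]$, spanned by a nilpotent element. So $X$ is the quotient of $\CC^2\setminus\{0\}$ by the $n$-th roots of unity. The centre commutes with $SL_2$ and thus acts by dilations, so $\Gamma$ is the image of $GL_2$. The stabilizer of a general pair of points has order $n$, which forces $n=1$.

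Suppose $\Gamma=T\ltimes U$ is solvable, with $T$ a torus and $U$ unipotent. As $B$ maps onto $\Gamma/U$, we may assume $T\subset B$. The case $T=\{1\}$ is impossible, because a proper subgroup of a nilpotent group does not map onto its abelianization. If $\dim T=2$, then $B=T$ and $X=U=\CC^2$. The torus has an open free orbit, so its two weights form a basis of its character lattice, and we get (ii).

If $\dim T=1$, then $B=T\ltimes U_0$ with $\dim U_0=1$ and $\dim U=3$. The subgroup $U_0$ is not normal in $\Gamma$, so it is not central in $U$, and $U$ is the Heisenberg group. Choose a basis of its Lie algebra consisting of $T$-eigenvectors $E,E',[E,E']$, with $E'$ tangent to $U_0$. On $X=U/U_0$ they become $\partial_\xi$, $\xi\partial_\eta$, $\partial_\eta$, and $\Gamma$ acts by $(\lambda^k\xi+s,\ \lambda^m\eta+c\xi+c')$. The stabilizer of a general pair is isomorphic to $\{\lambda^k=1\}$. So $k=\pm1$, and we get (iii).
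\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ten}]
The ten functions give pentagon maps by Proposition~\ref{prop:frame} and Lemma~\ref{lem:char}. Conversely, by Theorem~\ref{th:main} and Lemma~\ref{lem:char} a pentagon gauge comes from a datum for which $(w,v)=(\chi\circ a,\chi\circ b)$ is birational. In particular $\dim A$ and $\dim B$ are $1$ or $2$.

\emph{Case $\dim A=\dim B=1$.} Here $(a,b)$ is birational, and $\chi$ identifies both $A$ and $B$ with $\CC^\times$. So $X$ is birational to $\Gamma/A\times\Gamma/B$, and $\Gamma$ is affine. If $\Gamma$ is commutative, it equals $A\times B$ and we get row~0. Otherwise $\Gamma=\CC^\times\ltimes\CC$, with maximal tori $A$ and $B$. Both contain the centre, which is therefore trivial, and $\Gamma=\Aff$. The tori fix two distinct points, which we move to $0$ and $1$, and $\chi=\lambda^{\pm1}$. This is row~1 or its reciprocal.

\emph{Case $\dim A=2$, $\dim B=1$.} Now $X=\Gamma/B$ and $B\cong\CC^\times$. On the curve $C=\Gamma/A$ the group $B$ has an open free orbit and the fixed point $q(p_0)$, so $C$ is $\PP^1$ or $\CC$. In the first case the three-dimensional group $\Gamma$ maps onto $PGL_2$ and has no non-trivial character. Thus $C=\CC$, and $\Gamma$ maps onto $\Aff$ with a one-dimensional kernel $N\subset A$. We normalize $q_0=0$ and $q(p_0)=1$.

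A conjugate of $B$ lies in $A$ and is complementary to $N$ there, so $N$ is connected. The images of $a(x)$ and $b(x)$ in $\Aff$ depend only on $q(x)$. Since $w$ and $v$ are independent, $\chi$ is non-trivial on $N$. Hence $N\cong\CC^\times$ is a central torus, and $\Gamma=BU\times N\cong\Aff\times\CC^\times$, where $U$ is the unipotent radical. It acts on $X$ by $(\lambda\xi+s,\nu\eta)$, with $q=\xi$ and $p_0=(1,1)$. For $\chi=\lambda^m\nu^n$ we find
\[
(w,v)=\big(\xi^m\eta^n,\ (1-\xi)^m\big),
\]
which is birational only for $m,n=\pm1$. The substitution $\eta\mapsto\eta^{-1}$ changes the sign of $n$, so we get row~2 or its reciprocal.

\emph{Case $\dim A=1$, $\dim B=2$.} Exchanging the roles of $(A,q,w)$ and $(B,p,v)$, and of the points $0$ and $1$, gives row~3 or its reciprocal.

\emph{Case $\dim A=\dim B=2$.} We go through Lemma~\ref{lem:surf}. In (i) we have $(w,v)=(\eta^m,\xi^m)$, so $m=\pm1$, and we get row~4 or its reciprocal. In (iii) both $w$ and $v$ depend on $\xi$ alone, which is excluded. In (ii)
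\[
(w,v)=\big(\xi^m\eta^n,\ (1-\xi)^m(1-\eta)^n\big),\qquad
\frac{dw\wedge dv}{wv}=\frac{mn\,(\xi-\eta)\,d\xi\wedge d\eta}{\xi\eta(1-\xi)(1-\eta)} .
\]
A birational morphism of smooth surfaces contracts every curve on which its Jacobian vanishes. So the diagonal is contracted, and $m+n=0$. Then $w$ and $v$ are $m$-th powers, so $m=\pm1$, and we get row~5.
\end{proof}

\begin{Rem}
With $f_{ij}=\chi(g_{ij})$ a gauge becomes a relation between six numbers on the edges of a tetrahedron. For $W_4$ it is the three-term Pl\"ucker relation, and for $W_5$ it is the relation between the slopes of the six sides of a complete quadrangle. These are known as the bilinear and the Schwarzian form of the discrete KP equation \cite{KoS,ABS}. Some of the ten maps are equivalent to familiar ones; for instance $W_5$ gives the square of Example~\ref{ex:aff}. The point of the Theorem is that the list is complete.
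\end{Rem}

\subsection{The non-commutative gauges}\label{sec:nc}
Only the gauge $W_0$ was given in \cite{DS} for fully non-commuting variables.
\begin{Prop}
The eight gauges other than $W_4$ and $W_4^\vee$ extend to birational pentagon maps in non-commuting variables, and so to any division ring $\DD$. The order of factors is that of \eqref{eq:list}, and it is to be reversed in forming $W^\vee$.
\end{Prop}
\begin{proof}
Over $\DD$ each of the rows $0,1,2,3,5$ defines an abstract group with equivariant maps $p,q$, the stabilizer of $(q_0,p_0)$ is trivial, and $\chi=\lambda$ is a homomorphism to $\DD^\times$. The expressions for $w$, $v$ and $W$ hold as written, and $(\xi,\eta)$ is rational in $(w,v)$.

The derivation of \eqref{eq:flip} and \eqref{eq:ab} uses only the existence and uniqueness of frames. Let $x_1,x_2,x_3$ have as coordinates the generators of a free skew field. Choose $z_0,z_4$ with $q(z_0)=q_0$ and $p(z_4)=p_0$, and put
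\[
z_1=x_1,\qquad z_2=b(x_1)x_2,\qquad z_3=b(x_1)b(x_2)x_3 .
\]
Then $(x_{014},x_{124},x_{234})=(x_1,x_2,x_3)$. All frames $g_{ij}$, $i<j$, exist, because the expressions to be inverted are non-zero already for commuting variables. So \eqref{eq:pent} and \eqref{eq:Vrel} hold as rational identities. Finally, inversion is an isomorphism from the multiplicative group of the opposite ring onto $\DD^\times$. It preserves \eqref{eq:Vrel} and gives the reciprocal gauges.
\end{proof}

\section{Poisson and quantum pentagon maps}\label{sec:Poi}
Let $\pi$ be a rational Poisson structure on $X$. We say that $S$ \emph{preserves} $\pi$ if it preserves the product structure on $X\times X$, in which functions on different factors commute. This is the ultra-locality condition of \cite{DS}. Symplectic pentagon maps were constructed from Poisson--Lie groups by Zakrzewski \cite{Zak}. We first show that such a structure is always present.

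\subsection{The classical $r$-matrix of a pentagon map}
Let $\fg=\fa\oplus\fb$ be the Lie algebras of the datum of $S$. They embed in the space $\mathcal V$ of rational vector fields on $X$. For $r\in\fg\otimes\fg$ we write $r(x,y)\in T_xX\otimes T_yX$ for its value at a pair of points.

\begin{Th}\label{th:r}
(1) A Poisson structure $\pi$ preserved by $S$ determines a tensor $r\in\fa\otimes\fb$ such that $t=r+r_{21}$ is $\Gamma$-invariant. If $\pi$ is generically non-degenerate, then so is $t$, and $(\fg,\fa,\fb)$ is a Manin triple.

(2) If $S$ is doubly transitive, then $\pi(x)=r(x,x)$. This gives a linear bijection between the Poisson structures preserved by $S$ and the invariant symmetric tensors $t\in\fg\otimes\fg$ with $t(x,x)=0$ on $X$.
\end{Th}
\begin{proof}
Put $\theta=da\,a^{-1}$ and $\vartheta=db\,b^{-1}$, which are one-forms on $X$ with values in $\fa$ and $\fb$. We use $x=x_{013}$ and $y=x_{023}$ as coordinates of the quadrilateral, and we set $\alpha=a(y)$, $\beta=b(x)$. Its two triangulations give two product structures $\Pi^a$ and $\Pi^b$. Differentiating $x=\alpha\,x_{012}$ and $y=\beta\,x_{123}$ we find their blocks
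\begin{align*}
\Pi^a_{xx}&=\alpha_*\pi+(\theta\otimes\theta)\pi(y), & \Pi^a_{xy}&=(\theta\otimes1)\pi(y), & \Pi^a_{yy}&=\pi(y),\\
\Pi^b_{yy}&=\beta_*\pi+(\vartheta\otimes\vartheta)\pi(x), & \Pi^b_{xy}&=(1\otimes\vartheta)\pi(x), & \Pi^b_{xx}&=\pi(x),
\end{align*}
where the factors in $\fa$ act at $x$ and those in $\fb$ act at $y$. The map $S$ preserves $\pi$ exactly when $\Pi^a=\Pi^b$.

(1) Inside $\mathcal V\otimes_\CC\mathcal V$ we have $\Pi^a_{xy}\in\fa\otimes\mathcal V$ and $\Pi^b_{xy}\in\mathcal V\otimes\fb$. So both equal a constant tensor,
\begin{equation}\label{eq:moment}
(\theta\otimes1)\pi=r=(1\otimes\vartheta)\pi,\qquad r\in\fa\otimes\fb .
\end{equation}
In the pentagon $01234$ all triangulations give the same bracket. The tensor $r$ gives the bracket of $x_{013}$ with $x_{023}$, and also that of $x_{014}$ with $x_{024}$. The second pair is obtained from the first by $a(x_{034})$, and $x_{034}$ commutes with the first pair and is independent of it. Therefore
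\begin{equation}\label{eq:cocycle}
(\theta\otimes\theta)\pi(y)=r-\Ad_{a(y)}r .
\end{equation}
The left side is skew, so $t$ is $A$-invariant. The pairs $(x_{124},x_{134})$ and $(x_{024},x_{034})$ show in the same way that it is $B$-invariant.

The forms $\theta$ and $\vartheta$ are surjective at a general point. If $\pi$ is non-degenerate, then by \eqref{eq:moment} the tensor $r$ is a perfect pairing of $\fa^*$ with $\fb^*$. Then $t^{-1}$ is an invariant scalar product for which $\fa$ and $\fb$ are isotropic.

(2) Here $\theta$ is inverse to the action map $\fa\to T_yX$. So \eqref{eq:moment} gives $\pi(y)=r(y,y)$, and skew-symmetry gives $t(y,y)=0$.

Conversely, let $t$ be given. Its vanishing at $q_0$ and $p_0$ means that $t=r+r_{21}$ with $r\in\fa\otimes\fb$. The bivector $\pi(y)=r(y,y)$ satisfies \eqref{eq:moment}. Moreover $(\theta\otimes\theta)\pi(y)=(1\otimes\mathrm{pr})r$, where $\mathrm{pr}$ projects onto $\fa$ along the stabilizer $\Ad_\alpha\fb$ of $y$. The tensor $r-\Ad_\alpha r$ is skew and lies in $\fa\otimes\fg$, hence in $\fa\otimes\fa$, while $1\otimes\mathrm{pr}$ kills $\Ad_\alpha r$. This proves \eqref{eq:cocycle}, and so
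\[
\Pi^a_{xx}=(\Ad_\alpha r)(x,x)+(r-\Ad_\alpha r)(x,x)=\pi(x).
\]
Symmetrically $\Pi^b_{yy}=\pi(y)$, and thus $\Pi^a=\Pi^b$.

It remains to check the Jacobi identity. The tensor $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ is totally skew, since $t$ is invariant, and it lies in $\fa\otimes\fg\otimes\fb$. So it vanishes. By \eqref{eq:cocycle} the map $a$ identifies $\pi$ with the restriction to $A$ of the Sklyanin bivector of this quasitriangular $r$-matrix, which is Poisson \cite{Dr86}.
\end{proof}

\begin{Cor}\label{cor:matrix}
For $N=1$ the normalization map of Example~\ref{ex:norm} preserves only the brackets $\{\xi,\eta\}=c\,\xi\eta$. For $N\ge2$ it preserves no non-zero Poisson structure.
\end{Cor}
\begin{proof}
The invariant tensors are $t=c_1\sum E_{ij}\otimes E_{ji}+c_2\,1\otimes1$. On two matrix entries $z_{ik},z_{jl}$ such a tensor takes the value $c_1z_{jk}z_{il}+c_2z_{ik}z_{jl}$. For $N\ge2$ this vanishes identically only if $t=0$. For $N=1$ it vanishes if $c_1=-c_2$, and then $r$ is proportional to $\eta\partial_\xi\otimes\xi\partial_\eta-\eta\partial_\eta\otimes\xi\partial_\xi$.
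\end{proof}

So matrix entries do not lead to higher Poisson analogues of the maps of \cite{DS}. Theorem~\ref{th:r} shows where to find them.
\begin{Ex}\label{ex:series}
Let $\Gamma_n=\{(g,h)\in GL_{n+1}\times GL_n:\det g=\det h\}$. Let $B$ consist of the pairs of upper triangular matrices with diagonals $(\lambda_1,\dots,\lambda_n,1)$ and $(\lambda_1,\dots,\lambda_n)$. Let $A$ consist of the pairs of lower triangular matrices with diagonals $(1,\mu_1,\dots,\mu_n)$ and $(\mu_1,\dots,\mu_n)$. These subgroups meet trivially, have half the dimension of $\Gamma_n$, and are conjugate by a pair of antidiagonal matrices. The form $\tr gg'-\tr hh'$ is non-degenerate on $\fg$ and vanishes on $\fb$. We obtain a doubly transitive symplectic pentagon map on $\Gamma_n/B$, of dimension $n(n+1)$. For $n=1$ it is equivalent to $S(1,1)$. The choice of subgroups is a variant of the one made for simple groups in \cite{KR}.
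\end{Ex}

\subsection{Poisson pentagon maps with one degree of freedom}
\begin{Th}\label{th:one}
Let $S\ne\mathrm{id}$ be a birational pentagon map on a surface which preserves a non-zero Poisson structure. Up to equivalence it is one of the following:
\begin{enumerate}
\item the map $(\alpha_1,\beta_1;\alpha_2,\beta_2)\mapsto(\alpha_1\alpha_2^{-1},\beta_1;\alpha_2,\beta_1\beta_2)$ on a product $A\times B$ of connected one-dimensional groups, with a translation invariant bracket;
\item the map
\begin{align*}
\xi_2'&=\xi_1+\xi_2-\xi_1\xi_2, & \xi_1'&=\xi_1/\xi_2',\\
\eta_2'&=\eta_2+(1-\xi_2)\eta_1, & \eta_1'&=\eta_1-\xi_1'\eta_2',
\end{align*}
with $\{\xi,\eta\}=c\,\xi(1-\xi)$;
\item the Veblen map $S(1,1)$, with $\{w,u\}=c\,wu$.
\end{enumerate}
All these maps preserve the brackets indicated.
\end{Th}
\begin{proof}
A non-zero bivector on a surface is generically non-degenerate. So $\fg$ has an invariant scalar product, and $\dim A=\dim B$ is $1$ or $2$.

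A two-dimensional Lie algebra with an invariant scalar product is commutative. In the first case, therefore, $\Gamma=A\times B$, and the equivariant map $(p,q)\colon X\to\Gamma$ is an isomorphism. By \eqref{eq:moment} the bracket is translation invariant, and every such bracket is clearly preserved. This is (1).

In the second case we use Lemma~\ref{lem:surf}. Type (i) gives (3), by Corollary~\ref{cor:matrix}. A solvable algebra with an invariant scalar product has the non-zero centre $[\fg,\fg]^\perp$. This excludes type (ii), and type (iii) with $m\neq0$. For $m=0$, $q_0=(0,0)$ and $p_0=(1,0)$ the frame map is (2). The element $(\xi\partial_\xi)\cdot\partial_\eta-\partial_\xi\cdot(\xi\partial_\eta)$ of the symmetric square of $\fg$ is invariant and vanishes on $X$. It corresponds to
\[
r=\xi\partial_\eta\otimes(\xi-1)\partial_\xi-\xi\partial_\xi\otimes(\xi-1)\partial_\eta,
\]
which gives the stated bracket. It is unique up to a factor, because a two-dimensional space of tensors $r$ would contain a non-zero degenerate one.
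\end{proof}
Comparing the groups with those of Theorem~\ref{th:ten} we get the following.
\begin{Cor}
Exactly three of the ten Veblen maps preserve a non-zero Poisson structure. Their gauges are $W_0$, $W_4$ and $W_4^\vee$, and the bracket is necessarily $\{w,u\}=c\,wu$.
\end{Cor}
\begin{Rem}
The map (2) preserves the form $\sum_i\eta_i\,d\log\big(\xi_i/(1-\xi_i)\big)$, so it is the cotangent lift of Example~\ref{ex:aff}. Apart from group automorphisms and this point transformation, the map quantized in \cite{DS} is thus the only solution with one degree of freedom.
\end{Rem}

\subsection{Quantization of the doubly transitive maps}
We finally extend the ultra-local quantization of \cite{DS}, at the formal level, to every dimension. The algebras $\mathcal K_I$ below are those of Li-Bland and \v Severa \cite{LS}, and they quantize brackets of Fock--Rosly type \cite{FR}. Similar constructions are used for Hopf algebras in \cite{Sev,PS}, and for flips of surface decompositions in \cite{Pul}. What we need in addition is that $\mathcal K_I$ splits into commuting copies of one algebra, one copy for each triangle.

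\begin{Th}\label{th:quant}
Let $S$ be a doubly transitive pentagon map which preserves $\pi$. There is an associative product $\star$ on $\CC(X)[[\hbar]]$, given by bidifferential operators, with
\[
f\star f'=ff'+\tfrac{\hbar}{2}\{f,f'\}+O(\hbar^2),
\]
and there is an automorphism $\bS$ of $\big(\CC(X^2)[[\hbar]],\star\otimes\star\big)$ which satisfies \eqref{eq:qpent} and reduces to the pull-back by $S$ modulo $\hbar$.
\end{Th}
\begin{proof}
Let $t$ be the tensor of Theorem~\ref{th:r}. By Drinfeld's theorem \cite{Dr90}, $\fg$-modules over $\CC[[\hbar]]$ form a braided monoidal category. Its braiding is the flip composed with $e^{-\hbar t/2}$, and its associator $\Phi=1+O(\hbar^2)$ is a series in $\hbar t_{12}$ and $\hbar t_{23}$. Because $t(x,x)=0$, multiplication of functions absorbs both the braiding and the associator. So $F=\CC(X)[[\hbar]]$ with its usual product is a commutative associative algebra in this category \cite[Proposition~1]{LS}.

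For a finite ordered set $I$ the braided tensor power $F^{\otimes I}$ is again an associative algebra in the category. In a product $f\star f'$ the $i$-th strand of $f$ passes over the strands $j<i$ of $f'$ and is then multiplied with the $i$-th one. All these operations are composed of differential operators, permutations of variables and restrictions to diagonals. They therefore apply, with the same identities, to functions on open subsets of $X^I$, and an invariant function behaves as a morphism from the unit object. The associator acts trivially on invariants, so
\[
\mathcal K_I=\CC(X^I)^\Gamma[[\hbar]]
\]
is an associative algebra in the ordinary sense. For $J\subset I$ the inclusion $\mathcal K_J\subset\mathcal K_I$ inserts units, and is a homomorphism.

Moving the first and the last point to $q_0$ and $p_0$ shows that $\CC(X^I)^\Gamma$ is generated by the $x_{ijk}$. In particular $\mathcal K_{012}=\CC(X)[[\hbar]]$, and this defines $\star$. Let $\phi_i,\phi_i'\in\fg^*$ be the derivatives of $f,f'\in\CC(X^3)^\Gamma$ along the action on the $i$-th point, taken at $(q_0,y,p_0)$. Then $\phi_0$ vanishes on $\fa$, $\phi_2$ vanishes on $\fb$, and $\phi_0+\phi_1+\phi_2=0$, and the same holds for $\phi'_i$. The coefficient of $\hbar/2$ in $f\star f'$ is therefore
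\[
-\sum_{i>j}t(\phi_i,\phi_j')=t(\phi_2,\phi_0')=r(\phi_1,\phi_1')=\{f,f'\}(y).
\]

Next let $i<j$ be vertices of $I$. Suppose that $f\in\mathcal K_I$ involves only the vertices $k$ with $i\le k\le j$, and that $f'\in\mathcal K_I$ involves none with $i<k<j$. We claim that they commute. In $f\star f'$ every strand of $f$ passes over all strands $k\le i$ of $f'$, except that the two $i$-th strands do not cross. These two are multiplied, so by commutativity of $F$ we may add the missing crossing. Now the whole of $f$ passes over these strands. By naturality of the braiding, the result is the diagram with no crossings in which $f$ is inserted between the strands $i$ and $j$ of $f'$. In $f'\star f$ we add instead a crossing of the two $j$-th strands. Then the strands $k\ge j$ of $f'$ pass over the whole of $f$, and we reach the same diagram.

Any two triangles of a triangulation of $I$ are separated in this way. So an ordered triangulation $T=(T_1,\dots,T_n)$ gives a homomorphism
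\[
\mu_T(f_1\otimes\dots\otimes f_n)=f_1(x_{T_1})\star\dots\star f_n(x_{T_n}).
\]
It is given by differential operators, so it extends to a homomorphism from $\big(\CC(X^n)[[\hbar]],\star^{\otimes n}\big)$ to $\mathcal K_I$. By Lemma~\ref{lem:poly} it is bijective modulo $\hbar$, hence bijective. Put
\[
\bS=\mu_{013,123}^{-1}\circ\mu_{012,023}.
\]
By \eqref{eq:flip} this is the pull-back by $S$ composed with a series $1+O(\hbar)$ of differential operators, so the $\bS_{ij}$ act on $\CC(X^3)[[\hbar]]$. The inclusions $\mathcal K_{ijkl}\subset\mathcal K_{01234}$ are homomorphisms, so each $\bS_{ij}$ performs one flip:
\begin{align*}
\mu_{014,124,234}\,\bS_{12}\bS_{23}&=\mu_{012,024,234}\,\bS_{23}=\mu_{012,023,034},\\
\mu_{014,124,234}\,\bS_{23}\bS_{13}\bS_{12}&=\mu_{014,123,134}\,\bS_{13}\bS_{12}\\
&=\mu_{013,123,034}\,\bS_{12}=\mu_{012,023,034}.
\end{align*}
This proves \eqref{eq:qpent}.
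\end{proof}
In particular all the maps of Example~\ref{ex:series} have ultra-local quantizations.

\section{Conclusion and perspectives}
The mechanism behind the normalization map, which reads one point in the frame of two others, accounts for all birational solutions of the pentagon equation. The Veblen maps are the solutions on surfaces whose coordinates are supplied by a character of the group, and there are ten of them. An ultra-local symplectic structure forces the group to be the double of a Lie bialgebra. With one degree of freedom the only non-solvable group of this kind is $GL_2$, which explains the special position of the Poisson Veblen map.

Three problems remain open. Our proofs use polygons with arbitrarily many vertices, so they do not classify the solutions of the dynamical equation of \cite{DS}, in which the five maps may differ. We have not shown that the list of non-commutative gauges is complete, nor that $W_4$ has no non-commutative extension. Finally, Theorem~\ref{th:quant} is formal in $\hbar$. One would like to realize the maps of Example~\ref{ex:series} by unitary operators built from quantum dilogarithms, as was done for $n=1$ in \cite{DS}.

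\end{document}
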